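\documentclass[fleqn]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{On universal fields of fractions for coproducts and graphs of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a coproduct of rings over a skew field has a universal field of fractions if and only if every factor has one, and that specialisations of the factors induce a specialisation of the field coproduct. No homological condition is imposed on the factors. More generally, the existence of a universal field passes from the vertex rings to the fundamental ring of a graph of rings, provided the edge rings are semihereditary Ore domains that embed in the vertex fields. The proof expresses the rank of a matrix as a minimum of sums of ranks taken over the vertex rings. Applications include a combination theorem for pseudo-Sylvester domains and universal fields of fractions for crossed products of graphs of groups with torsion-free locally cyclic edge groups. The last result fails for free abelian and for free edge groups of rank two.
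\end{abstract}

\section{Introduction}

Throughout, fields need not be commutative. A commutative domain has one field of fractions, and every homomorphism from the domain to a field is a specialisation of it. A noncommutative domain may have many fields of fractions. \textsc{Cohn} calls one of them \emph{universal} if it retains the second property, or equivalently, if it gives every matrix over the ring the largest rank that any field can give it~\cite[sec.~7.2]{CohnFIR}. Even a noetherian domain need not have a universal field of fractions, as \textsc{Passman} showed~\cite{Passman}.

The basic existence theorem is that of \textsc{Cohn} for free ideal rings, or firs~\cite{Cohn71}. A coproduct of fields over a common subfield is a fir, and its universal field of fractions is called the \emph{field coproduct}. Now let $R_1$ and $R_2$ be rings that contain a field $K$ and have universal fields of fractions $D_1$ and $D_2$. The field coproduct of $D_1$ and $D_2$ is a field of fractions of $R_1 *_K R_2$. Is it universal?

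Its defining property does not decide this. That property concerns fields which contain both $D_1$ and $D_2$, whereas a homomorphism from $R_1 *_K R_2$ to a field may degenerate on each factor. What is missing is the compatibility of field coproducts with specialisation.

The answer is known to be positive when the coproduct belongs to a class of rings for which universal fields are available on other grounds. This is so for firs and semifirs, by the work of \textsc{Cohn} and \textsc{Bergman}~\cite{Bergman,CohnSF}, and for the Sylvester domains of \textsc{Dicks} and \textsc{Sontag}~\cite{DS}, by the work of \textsc{Schofield}~\cite[ch.~3]{Schofield}. All these rings have weak dimension at most~$2$. Beyond that dimension there are results for particular group rings. Notably, \textsc{Jaikin-Zapirain} treats groups that are residually (locally indicable and amenable)~\cite{Jaikin}. Amalgams and HNN extensions of fields have also been used to embed group rings in fields, by \textsc{Lewin} and \textsc{Lewin}~\cite{LL} and by \textsc{Fisher} and \textsc{S\'anchez-Peralta}~\cite{FS}; see \textsc{Fisher}, \textsc{Gardam} and \textsc{S\'anchez-Peralta}~\cite{FGS} for recent combination theorems on Hughes-free embeddings. To our knowledge, the question of universality has remained open for general factors.

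We answer it affirmatively. Our main result, theorem~\ref{th:main}, covers arbitrary graphs of rings whose edge rings are semihereditary Ore domains. So one may amalgamate over a field, but also over $\Z$ or over a skew Laurent polynomial ring, and one may form HNN extensions. The amalgamated ring is allowed to degenerate under specialisation as well.

The argument rests on a formula for the rank. After bordering by an identity matrix and multiplying by invertible matrices, every matrix over $R_1 *_C R_2$ takes the form $\begin{pmatrix} B_1 & B_2 \end{pmatrix}$ with $B_i$ over $R_i$. We construct a field in which
\[
\rk \begin{pmatrix} B_1 & B_2 \end{pmatrix} = \min_Q \big( \rk(Q B_1) + \rk(Q B_2) + \rk(1 - Q) \big),
\]
where $Q$ runs through the square matrices over $C$ of the appropriate size. The inequality ``$\leq$'' holds in every field. Each of the three summands is a rank over one of the factors, and so cannot grow under specialisation. Universality follows.

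Several ingredients are classical. The linearisation of matrices is due to \textsc{Higman}~\cite{Higman40}. The extension of derivations to a universal localisation is taken from \textsc{Bergman} and \textsc{Dicks}~\cite{BD}. The formula has the shape of \textsc{Edmonds}' matroid intersection theorem~\cite{Edmonds}, and lemma~\ref{lem:rank}, from which we obtain it, is a relative of the description of the rank of a linear matrix over a free field by \textsc{Fortin} and \textsc{Reutenauer}~\cite{FR}, which builds on work of \textsc{Cohn}.

The hypothesis on the edge rings cannot be omitted. Among integrally closed commutative domains, the amalgamation theorem holds over the Pr\"ufer domains and over no others (example~\ref{ex:commutative}). For group algebras, it holds for infinite cyclic edge groups and fails for $\Z^2$ and for the free group of rank two (examples~\ref{ex:groups} and~\ref{ex:sharp}).

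\paragraph{Outline}
Section~\ref{sec:prelim} collects the results that we quote. In section~\ref{sec:graphs}, we define graphs of rings and generic extensions and reduce matrices to linear ones. The rank formula is proved in section~\ref{sec:rank} and the main theorem in section~\ref{sec:universal}. Section~\ref{sec:applications} contains the applications and the counterexamples.

\subsection*{Conventions and notations}
\begin{itemize}
\item Rings are associative and unital, and homomorphisms preserve the unit.
\item The pushout of ring homomorphisms $C \to R_1$ and $C \to R_2$ is written $R_1 *_C R_2$. The ring $C$ need not be central.
\item Homomorphisms and derivations are applied to matrices entrywise. Canonical maps into pushouts and fundamental rings are often suppressed.
\item We write $1_s$, or just $1$, for the $s \times s$ identity matrix, and $A \oplus B$ for a block diagonal matrix.
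\item Elements of $R^m$ are rows. Subspaces and row spaces are left vector spaces.
\item An Ore domain satisfies the Ore condition on both sides.
\end{itemize}

\section{Preliminaries} \label{sec:prelim}

\subsection*{Specialisations and universal fields}

Let $R$ be a ring. An \emph{$R$-field} is a homomorphism $f \colon R \to D$ to a field. It is \emph{epic} if $f(R)$ generates $D$ as a field. For a matrix $A$ over $R$, we put $\rk_f(A) := \rk(f(A))$. This number does not change when $D$ is enlarged, or replaced by the subfield generated by $f(R)$. We say that $f$ \emph{dominates} an $R$-field $g$ if $\rk_f \geq \rk_g$.

The rank of a matrix over a field is the size of its largest invertible submatrix. Thus~\cite[th.~7.2.7]{CohnFIR} reads as follows.
\begin{itemize}
\item[(Spec)] For epic $R$-fields $f$ and $g$, there is a specialisation from $f$ to $g$ if and only if $f$ dominates $g$. If $\rk_f = \rk_g$, then there is a unique isomorphism between the two fields that commutes with the maps from $R$.
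\end{itemize}
A \emph{universal field} of $R$ is an epic $R$-field that dominates all $R$-fields. If it is injective, it is a \emph{universal field of fractions}. See also~\cite[sec.~2.4]{JS}.

\subsection*{Weak rank functions}

By a \emph{weak rank function} on $R$ we mean a real-valued function $r$ on the matrices over $R$ such that
\[
r(G A H) \leq r(A), \qquad r(A \oplus B) \leq r(A) + r(B), \qquad r(A \oplus 1_1) = r(A) + 1
\]
whenever the product is defined. Every $\rk_f$ is a weak rank function, and weak rank functions pull back along ring homomorphisms. For matrices $A$ and $B$ of equal size, we have $A + B = \begin{pmatrix} 1 & 1 \end{pmatrix} (A \oplus B) \left(\begin{smallmatrix} 1 \\ 1 \end{smallmatrix}\right)$, and hence $r(A + B) \leq r(A) + r(B)$.

We call a matrix $P$ an \emph{enlargement} of $A$ if $A \oplus 1_s = G P H$ for some $s \geq 0$ and invertible matrices $G$ and $H$. In this case $r(P) = r(A) + s$ for all weak rank functions $r$. So an inequality between two weak rank functions holds at $A$ if and only if it holds at $P$.

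\subsection*{Firs and normal forms}

A \emph{fir} is a ring whose left ideals and right ideals are free of unique rank. A square matrix is \emph{full} if it is not a product $GH$ in which $G$ has fewer columns than rows. We use the following facts.
\begin{itemize}
\item[(Fir)] A fir $F$ has a universal field of fractions $U$. Every full matrix over $F$ is invertible over $U$, and every ring homomorphism on $F$ that inverts all full matrices extends uniquely to $U$~\cite[sec.~7.5]{CohnFIR}.
\item[(Ten)] The tensor ring of a bimodule over a field is a fir~\cite[sec.~2.6]{CohnFIR}.
\item[(Am)] A coproduct of fields over a common subfield $K$ is a fir. Consider two factors $D_1$ and $D_2$, and let $S_i$ be a left $K$-basis of $D_i$ containing $1$. An \emph{alternating word} is a product, possibly empty, whose letters come alternately from $S_1 \setminus \{1\}$ and $S_2 \setminus \{1\}$, beginning with either. The alternating words form a left $K$-basis of $D_1 *_K D_2$~\cite{Bergman}, \cite[sec.~5.3]{CohnSF}.
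\item[(HNN)] Let $\alpha, \beta \colon K \to E$ be homomorphisms of fields, and let $F$ be obtained from $E$ by adjoining a unit $t$ subject to $\alpha(c) t = t \beta(c)$ for $c \in K$. Then $F$ is a fir. Let $S_{+1}$ and $S_{-1}$ be left bases of $E$ over $\beta(K)$ and $\alpha(K)$, respectively, both containing $1$. A \emph{reduced word} is a product $t^{\varepsilon_1} s_1 \cdots t^{\varepsilon_l} s_l$ with $l \geq 0$, $\varepsilon_j = \pm 1$ and $s_j \in S_{\varepsilon_j}$, such that $s_j \neq 1$ whenever $j < l$ and $\varepsilon_{j+1} = -\varepsilon_j$. The reduced words form a left $E$-basis of $F$~\cite{Macintyre,Dicks}.
\end{itemize}

\section{Graphs of rings} \label{sec:graphs}

\begin{definition}[graph of rings, fundamental ring] \label{def:graph} \
\begin{enumerate}
\item A \emph{graph of rings} consists of a non-empty connected oriented graph $\Gamma$, a maximal tree $T$ in $\Gamma$, a ring $R_v$ for each vertex $v$, and, for each edge $e$ from $v$ to $v'$, a ring $C_e$ with \emph{attaching homomorphisms} $\alpha_e \colon C_e \to R_v$ and $\beta_e \colon C_e \to R_{v'}$. The graph may be infinite and may have loops.
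\item Its \emph{fundamental ring} $R$ is generated by the rings $R_v$ and one unit $t_e$ for each edge, subject to $\alpha_e(c) t_e = t_e \beta_e(c)$ for $c \in C_e$, and to $t_e = 1$ for $e$ in $T$.
\item The graph of rings is \emph{free} if every attaching homomorphism makes its target a free left $C_e$-module with a basis containing $1$.
\end{enumerate}
\end{definition}

If $\Gamma$ has just one edge, there are two cases. For a \emph{segment}, $R = R_1 *_C R_2$. For a \emph{loop}, $R$ is obtained from $R_1$ by adjoining a unit $t$ with $\alpha(c) t = t \beta(c)$ for $c \in C$.

\begin{definition}[generic extension] \label{def:generic}
Consider a graph of rings with fundamental ring $R$. A family of $R_v$-fields $f_v$, one for each vertex, is \emph{admissible} if the composite of each $f_v$ with each attaching homomorphism into $R_v$ is injective. A \emph{generic extension} of the family is an $R$-field $f$ with the following two properties.
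\begin{itemize}
\item[(Ext)] For every vertex $v$, the pullback of $\rk_f$ to $R_v$ is $\rk_{f_v}$.
\item[(Max)] If $r$ is a weak rank function on $R$ whose pullback to $R_v$ is at most $\rk_{f_v}$ for every $v$, then $r \leq \rk_f$.
\end{itemize}
\end{definition}

\begin{remark} \label{rem:unique}
Two generic extensions of the same family dominate each other. By (Spec), an epic generic extension is therefore unique up to a unique isomorphism.
\end{remark}

We now specify the edge rings for which generic extensions will be constructed.

\begin{definition}[Pr\"ufer domain]
By a \emph{Pr\"ufer domain} we mean an Ore domain, not necessarily commutative, whose finitely generated left ideals are projective.
\end{definition}

For commutative rings this is the usual notion. Other examples are fields and domains whose finitely generated left ideals and right ideals are all principal.

\begin{lemma}[idempotent lemma] \label{lem:idempotent}
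Let $C$ be a Pr\"ufer domain with Ore field of fractions $K$. Every subspace $W$ of $K^m$ is the row space of an idempotent $m \times m$ matrix over $C$.
\end{lemma}
\begin{proof}
Put $W_0 := W \cap C^m$. The finitely generated left $C$-module $C^m / W_0$ embeds in $K^m / W \cong K^l$. Right multiplication by a common right denominator of the coordinates of its generators embeds it in $C^l$. Over a ring whose finitely generated left ideals are projective, finitely generated submodules of free left modules are projective~\cite[ch.~I, sec.~6]{CE}. So $C^m / W_0$ is projective, and $W_0 = C^m Q$ for an idempotent matrix $Q$ over $C$. Clearing left denominators shows that $W_0$ spans $W$. Hence $W = K^m Q$.
\end{proof}

\begin{lemma}[linearisation lemma] \label{lem:linear}
Let $A$ be a matrix over the fundamental ring $R$ of a graph of rings with one edge.
\begin{enumerate}
\item \label{lem:linear:loop} In the case of a loop, $A$ has an enlargement $B_1 + t B_2$ with $B_1$ and $B_2$ over $R_1$.
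\item \label{lem:linear:segment} In the case of a segment, $A$ has an enlargement $\begin{pmatrix} B_1 & B_2 \end{pmatrix}$ with $B_i$ over $R_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be the image of $R_1 \cup \{t, t^{-1}\}$ in the first case and of $R_1 \cup R_2$ in the second. Write each entry of $A$ as a sum of signed non-empty products of elements of $X$. If some product has length at least $2$, write its entry as $a + bc$, where $bc$ is that product, cut into two shorter ones. Elementary operations on $A \oplus 1_1$ effect the replacement
\[
\begin{pmatrix} a + bc & 0 \\ 0 & 1 \end{pmatrix} \longmapsto \begin{pmatrix} a & b \\ -c & 1 \end{pmatrix}
\]
in the two rows and columns concerned, and leave the other entries unchanged. The sum of $(\text{length} - 1)$ over all products decreases. Since an enlargement of an enlargement is an enlargement, we may assume that all entries of $A$ lie in the additive group generated by $X$.

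\ref{lem:linear:loop} Here $A = A_0 + t A_1 + t^{-1} A_2$ with $A_0$ over $R_1$ and integer matrices $A_1$, $A_2$. Elimination with the invertible lower right block shows that
\[
\begin{pmatrix} A_0 + t A_1 & 1 \\ -A_2 & t \cdot 1 \end{pmatrix} = \begin{pmatrix} A_0 & 1 \\ -A_2 & 0 \end{pmatrix} + t \begin{pmatrix} A_1 & 0 \\ 0 & 1 \end{pmatrix}
\]
is an enlargement of $A$.

\ref{lem:linear:segment} Here $A = A_1 + A_2$ with $A_i$ over $R_i$. In the same way, $\left(\begin{smallmatrix} A_1 & A_2 \\ 1 & -1 \end{smallmatrix}\right)$ is an enlargement of $A$. Its two block columns are the required $B_1$ and $B_2$.
\end{proof}

\section{The rank formula} \label{sec:rank}

In this section, we fix homomorphisms of fields $\alpha, \beta \colon K \to E$. In every tensor product over $K$, the left factor is a right $K$-module through $\alpha$, and the right factor is a left $K$-module through $\beta$.

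\begin{definition}[generic intertwiner] \label{def:intertwiner}
Let $F$ be the tensor ring of the $E$-bimodule $E \otimes_K E$, and let $U$ be its universal field of fractions, which exists by (Ten) and (Fir). The \emph{generic intertwiner} is the image $t \in U$ of $1 \otimes 1$.
\end{definition}

Thus $E \subseteq U$, the element $t$ is non-zero, and $\alpha(c) t = t \beta(c)$ for $c \in K$.

\begin{lemma}[{cf.~\cite{BD}}] \label{lem:derivation}
There is a derivation $d \colon U \to U \otimes_K U$ with $d(E) = 0$ and $d(t) = 1 \otimes 1$.
\end{lemma}
\begin{proof}
Let $N$ be the $U$-bimodule $U \otimes_K U$, and make $U \oplus N$ a ring in which $N$ is an ideal of square zero. The element $(t, 1 \otimes 1)$ satisfies $\alpha(c) \cdot (t, 1 \otimes 1) = (t, 1 \otimes 1) \cdot \beta(c)$. Hence there is a homomorphism $F \to U \oplus N$ with $x \mapsto (x, 0)$ for $x \in E$ and $t \mapsto (t, 1 \otimes 1)$.

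The image of a full matrix is invertible modulo $N$, and so is invertible. By (Fir), the homomorphism extends to $U$. By the uniqueness in (Fir), the first component of the extension is the identity. Its second component $d$ is therefore additive and satisfies $d(xy) = d(x) y + x d(y)$.
\end{proof}

Let $B_1$ and $B_2$ be $m \times n$ matrices over $E$, and put $P := B_1 + t B_2$. For every $m \times m$ matrix $Q$ over $K$, the relation $\alpha(Q) t = t \beta(Q)$ gives
\begin{equation} \label{eq:split}
P = \begin{pmatrix} 1_m & t \cdot 1_m \end{pmatrix} \begin{pmatrix} \alpha(Q) B_1 \\ \beta(Q) B_2 \end{pmatrix} + \alpha(1 - Q) P.
\end{equation}
This bounds the rank of $P$ from above. The next lemma says that the bound is attained.

\begin{lemma}[rank lemma] \label{lem:rank}
There is a subspace $W$ of $K^m$ such that every idempotent matrix $Q$ over $K$ with row space $W$ satisfies
\[
\rk P = \rk \begin{pmatrix} \alpha(Q) B_1 \\ \beta(Q) B_2 \end{pmatrix} + \rk \alpha(1 - Q).
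\]
\end{lemma}
\begin{proof}
By~\eqref{eq:split}, only ``$\geq$'' has to be shown. Put $Y := \{ y \in U^m \mid y P = 0 \}$. Choose a basis $(u_j)_j$ of $U$ as a right vector space over $\alpha(K)$. Every $y \in U^m$ is uniquely a finite sum
\[
y = \sum_j u_j \, \alpha(w_j(y)) \qquad \text{with } w_j(y) \in K^m.
\]
Let $W$ be spanned by the $w_j(y)$ for all $j$ and all $y \in Y$. Let $Q$ be an idempotent matrix with row space $W$. Then $w Q = w$ for $w \in W$, so $y \, \alpha(Q) = y$ for $y \in Y$.

Let $L \subseteq U^n$ be the row space of $\alpha(Q) P$. It is the image of $U^m \alpha(Q)$ under right multiplication by $P$. The space $U^m \alpha(Q)$ has dimension $\dim_K W$ and contains the kernel $Y$ of that map. Hence
\begin{equation} \label{eq:dim}
\dim_U L = \dim_K W - \dim_U Y.
\end{equation}

We claim that $L$ contains the rows of $\beta(Q) B_2$ and of $\alpha(Q) B_1$. Let $y \in Y$, and let $d$ be the derivation of lemma~\ref{lem:derivation}. As a right $U$-module, $U \otimes_K U$ is the direct sum of the submodules $u_j \otimes U \cong U$. So we can write uniquely
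\[
d(y) = \sum_j u_j \otimes z_j \qquad \text{with } z_j \in U^m.
\]
Since $d$ vanishes on $E$, we have $d(y) = d(y \, \alpha(Q)) = d(y) \, \alpha(Q)$. Therefore $z_j = z_j \, \alpha(Q)$ for all $j$. Moreover, $d(P) = 1 \otimes B_2$, and $u_j \alpha(c) \otimes x = u_j \otimes \beta(c) x$ for $c \in K$ and $x \in U$. Applying $d$ to $y P = 0$ thus gives
\[
0 = d(y) P + y \, d(P) = \sum_j u_j \otimes \big( z_j P + \beta(w_j(y)) B_2 \big).
\]
Each summand vanishes, so
\[
\beta(w_j(y)) B_2 = - z_j \, \alpha(Q) P \in L.
\]
The $w_j(y)$ span $W$, and $L$ is a left $U$-subspace. Hence $\beta(w) B_2 \in L$ for every $w \in W$. In particular, the rows of $\beta(Q) B_2$ lie in $L$. So do the rows of $\alpha(Q) B_1 = \alpha(Q) P - t \beta(Q) B_2$, and the claim is proved.

As $Q$ is idempotent, $\alpha(1 - Q)$ has rank $m - \dim_K W$. The claim and~\eqref{eq:dim} now yield
\[
\rk \begin{pmatrix} \alpha(Q) B_1 \\ \beta(Q) B_2 \end{pmatrix} + \rk \alpha(1 - Q) \leq \dim_U L + m - \dim_K W = m - \dim_U Y = \rk P. \qedhere
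\]
\end{proof}

\section{The universal field} \label{sec:universal}

We first construct generic extensions for graphs with one edge and give a criterion for their injectivity. The general case then follows by adding edges one at a time.

\begin{proposition} \label{prop:one}
For a graph of rings with one edge whose edge ring $C$ is a Pr\"ufer domain, every admissible family has a generic extension.
\end{proposition}
\begin{proof}
Let $K$ be the Ore field of fractions of $C$. Every injective homomorphism from $C$ to a field extends uniquely to $K$.

\emph{The loop.} Let $f_1 \colon R_1 \to E$ be the given field. The maps $f_1 \circ \alpha$ and $f_1 \circ \beta$ extend to homomorphisms $K \to E$. Form $U$ and its generic intertwiner as in definition~\ref{def:intertwiner}. Let $f \colon R \to U$ extend $f_1$ and send $t$ to the generic intertwiner. Then (Ext) holds.

Let $r$ be as in (Max). By lemma~\ref{lem:linear}\ref{lem:linear:loop}, it is enough to compare $r$ and $\rk_f$ at $P = B_1 + t B_2$ with $B_1$, $B_2$ over $R_1$. Lemma~\ref{lem:rank}, applied to $f(P)$, provides a subspace $W$. By lemma~\ref{lem:idempotent}, this is the row space of an idempotent matrix $Q$ over $C$. Since $Q$ has its entries in $C$, identity~\eqref{eq:split} holds over $R$. The matrices
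\[
Z := \begin{pmatrix} \alpha(Q) B_1 \\ \beta(Q) B_2 \end{pmatrix} \qquad \text{and} \qquad \alpha(1 - Q)
\]
are matrices over $R_1$, and so
\[
r(P) \leq r(Z) + r(\alpha(1 - Q)) \leq \rk_{f_1}(Z) + \rk_{f_1}(\alpha(1 - Q)) = \rk_f(P).
\]

\emph{The segment.} Let $f_i \colon R_i \to D_i$ be the given fields. Both contain $K$. By (Am) and (Fir), there is a field $E$ that contains $D_1$ and $D_2$ and in which their copies of $K$ are identified. Apply definition~\ref{def:intertwiner} with both maps $K \to E$ equal to the inclusion. The generic intertwiner $t \in U$ then commutes with $K$. Hence there is a homomorphism $f \colon R \to U$ with
\[
f(x) = f_1(x) \text{ for } x \in R_1, \qquad f(x) = t f_2(x) t^{-1} \text{ for } x \in R_2.
\]
It satisfies (Ext).

Let $r$ be as in (Max). By lemma~\ref{lem:linear}\ref{lem:linear:segment}, it is enough to consider $P = \begin{pmatrix} B_1 & B_2 \end{pmatrix}$ with $B_i$ over $R_i$. Multiplying the second block column of $f(P)$ by $t$ from the right does not change the rank, and it produces the matrix
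\[
\begin{pmatrix} f_1(B_1) & 0 \end{pmatrix} + t \begin{pmatrix} 0 & f_2(B_2) \end{pmatrix}.
\]
For this matrix, the stacked matrix in lemma~\ref{lem:rank} is block diagonal. Lemmas~\ref{lem:rank} and~\ref{lem:idempotent} therefore give a matrix $Q$ over $C$ with
\[
\rk_f(P) = \rk_{f_1}(Q B_1) + \rk_{f_2}(Q B_2) + \rk_{f_1}(1 - Q).
\]
Over $R$ we have $P = Q B_1 \begin{pmatrix} 1 & 0 \end{pmatrix} + Q B_2 \begin{pmatrix} 0 & 1 \end{pmatrix} + (1 - Q) P$. It follows that
\[
r(P) \leq r(Q B_1) + r(Q B_2) + r(1 - Q) \leq \rk_f(P). \qedhere
\]
\end{proof}

The last decomposition of $P$ is valid for every $Q$ over $C$. So this proof also establishes the formula stated in the introduction.

\begin{lemma}[embedding lemma] \label{lem:embedding}
In the situation of proposition~\ref{prop:one}, assume that the graph of rings is free and that the given vertex fields are injective. Then every generic extension $f$ is injective. Moreover, over each vertex ring, $R$ is a free left module with a basis containing $1$.
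\end{lemma}
\begin{proof}
For each of the two attaching homomorphisms, choose a left $C$-basis of its target that contains $1$. Clearing left denominators shows that the image of this basis in the vertex field is left linearly independent over $K$. Extend it to a $K$-basis. Let $F'$ be the fir built from the vertex fields and $K$ in (Am) or (HNN), respectively.

For a segment, the alternating words in the $C$-bases span $R$ as a left $C$-module. For a loop, the reduced words in the $C$-bases span $R$ as a left $R_1$-module. Indeed, in a product of generators one expands the factors from the vertex rings in the chosen bases, working from right to left and moving the coefficients to the left. Any resulting word that is not alternating, or not reduced, equals a shorter product, to which induction applies.

The images of these words in $F'$ are linearly independent over $K$ in the first case, and over the vertex field in the second. Hence the words form a basis of $R$, and $R \to F'$ is injective. For a loop, this proves the assertion on freeness. For a segment, the alternating words that do not begin with a letter from $R_i$ form a left $R_i$-basis containing $1$.

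Let $g$ be the composite of $R \to F'$ with the universal field of fractions of $F'$. It is injective and satisfies (Ext), so $\rk_g \leq \rk_f$ by (Max). Applied to $1 \times 1$ matrices, this shows that $f$ is injective.
\end{proof}

We can now prove the main result.

\begin{theorem} \label{th:main}
Let $R$ be the fundamental ring of a graph of rings all of whose edge rings are Pr\"ufer domains, and let $(f_v)_v$ be an admissible family.
\begin{enumerate}
\item \label{th:main:generic} The family has an epic generic extension $f$, unique up to isomorphism.
\item \label{th:main:special} The field $f$ specialises to every epic $R$-field whose restriction to $R_v$ is dominated by $f_v$ for all $v$. In particular, if every $f_v$ is a universal field of $R_v$, then $f$ is a universal field of $R$.
\item \label{th:main:fractions} If the graph of rings is free and every $f_v$ is injective, then $f$ is injective.
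\end{enumerate}
Consequently, the fundamental ring of a free graph of rings with Pr\"ufer edge rings has a universal field of fractions whenever every vertex ring has one.
\end{theorem}
\begin{proof}
\ref{th:main:generic} Uniqueness is remark~\ref{rem:unique}. Consider the non-empty finite subgraphs $\Delta$ of $\Gamma$ for which $\Delta \cap T$ is connected. They form a directed system that exhausts $\Gamma$, and $R$ is the direct limit of their fundamental rings $R_\Delta$.

If $\Delta \subseteq \Delta'$ are two such subgraphs, then $\Delta'$ arises from $\Delta$ in finitely many steps of the following kinds. One adds an edge $e$ of $T$ together with a new vertex $v$, which replaces $R_\Delta$ by $R_\Delta *_{C_e} R_v$. Or one adds an edge outside $T$ between vertices already present, which replaces $R_\Delta$ by the fundamental ring of a loop at $R_\Delta$.

Suppose that $f_\Delta$ is a generic extension for $\Delta$, and that $\Delta'$ arises in one step. By (Ext) for $1 \times 1$ matrices, $f_\Delta$, together with $f_v$ if a vertex $v$ is added, is admissible for the graph with one edge just described. Let $f_{\Delta'}$ be its generic extension, given by proposition~\ref{prop:one}. Then $\rk_{f_{\Delta'}}$ pulls back to $\rk_{f_\Delta}$, and $f_{\Delta'}$ satisfies (Ext) for $\Delta'$. Let $r$ be a weak rank function on $R_{\Delta'}$ that is bounded on the vertex rings as in (Max). Its pullback to $R_\Delta$ is at most $\rk_{f_\Delta}$, by (Max) for $\Delta$. So $r \leq \rk_{f_{\Delta'}}$, by (Max) for the graph with one edge. Thus $f_{\Delta'}$ is a generic extension for $\Delta'$.

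Starting from single vertices, we obtain an epic generic extension $f_\Delta \colon R_\Delta \to D_\Delta$ for every $\Delta$. By the preceding paragraph and remark~\ref{rem:unique}, $\rk_{f_{\Delta'}}$ pulls back to $\rk_{f_\Delta}$ whenever $\Delta \subseteq \Delta'$. By (Spec), there is then a unique embedding $D_\Delta \to D_{\Delta'}$ compatible with $R_\Delta \to R_{\Delta'}$. The direct limit of the $f_\Delta$ is an epic $R$-field $f$. It satisfies (Ext). It satisfies (Max) because every matrix over $R$ comes from some $R_\Delta$.

\ref{th:main:special} Apply (Max) to the rank function of the given $R$-field, and use (Spec).

\ref{th:main:fractions} We show by induction along the steps above that $f_\Delta$ is injective and that, for every vertex $v$ of $\Delta$, the left $R_v$-module $R_\Delta$ has a basis containing $1$. For a single vertex this is the hypothesis. Having a basis containing $1$ is a transitive property of ring extensions. So the inductive hypothesis makes the graph with one edge in the next step free, and lemma~\ref{lem:embedding} completes the induction. A direct limit of injective maps is injective.

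For the final assertion, note that the attaching homomorphisms of a free graph of rings are injective. Hence universal fields of fractions of the vertex rings form an admissible family.
\end{proof}

\section{Applications} \label{sec:applications}

\subsection*{Coproducts over a field}

We begin with the question from the introduction. Call an epic $R$-field \emph{maximal} if every epic $R$-field dominating it is isomorphic to it.

\begin{example} \label{ex:coproduct}
Let $(R_i)_i$ be a non-empty family of rings containing a field $K$, and let $R$ be their coproduct over $K$. For epic fields $f_i \colon R_i \to D_i$, let $\bigcirc_i f_i$ be the canonical map from $R$ to the field coproduct of the $D_i$ over $K$.
\begin{enumerate}
\item \label{ex:coproduct:special} If $f_i$ specialises to $g_i$ for every $i$, then $\bigcirc_i f_i$ specialises to $\bigcirc_i g_i$.
\item \label{ex:coproduct:maximal} Up to isomorphism, $(f_i)_i \mapsto \bigcirc_i f_i$ is a bijection from the families of maximal $R_i$-fields to the maximal $R$-fields.
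\item \label{ex:coproduct:universal} The ring $R$ has a universal field if and only if every $R_i$ has one. The same holds for universal fields of fractions. In both cases, the universal field of $R$ is the field coproduct of those of the $R_i$.
\end{enumerate}
\end{example}
\begin{proof}
The ring $R$ is the fundamental ring of a star with centre $K$, leaves $R_i$ and all edge rings equal to $K$. This graph of rings is free, and every family is admissible. We take the identity of $K$ as the field at the centre.

Let $f$ be the generic extension of $(f_i)_i$. By (Max), it dominates $\bigcirc_i f_i$. By (Ext) and (Spec), the restriction of $f$ to $R_i$ factors through $f_i$, so $f$ factors through the ring coproduct of the $D_i$. The field coproduct is the universal field of that ring, so $\bigcirc_i f_i$ dominates $f$. Hence $\bigcirc_i f_i$ is the epic generic extension.

\ref{ex:coproduct:special} This is now theorem~\ref{th:main}\ref{th:main:special}.

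\ref{ex:coproduct:maximal} The map is injective by (Ext). Suppose that all $f_i$ are maximal and that $g$ dominates $\bigcirc_i f_i$. Then $\rk_g$ pulls back to $\rk_{f_i}$ for all $i$, so $\bigcirc_i f_i$ dominates $g$ by (Max). Thus $\bigcirc_i f_i$ is maximal.

Conversely, let $g$ be a maximal $R$-field, and let $g_i$ be the epic $R_i$-fields obtained by restriction. Whenever epic fields $f_i$ dominate the $g_i$, the field $\bigcirc_i f_i$ dominates $g$, and so is isomorphic to it. By (Ext), this forces $f_i \cong g_i$. Hence the $g_i$ are maximal and $g \cong \bigcirc_i g_i$.

\ref{ex:coproduct:universal} Sufficiency and the description of the universal field follow from theorem~\ref{th:main}. Conversely, let $f$ be a universal field of $R$, and let $g_j$ be an $R_j$-field. Complete $g_j$ to a family by the restrictions of $f$ to the other factors. Then $f$ dominates the generic extension of this family, so the restriction of $f$ to $R_j$ dominates $g_j$. This restriction therefore defines a universal field of $R_j$. It is injective if $f$ is, since the factors embed in a coproduct over a field~\cite{Bergman}.
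\end{proof}

\subsection*{Commutative domains}

The quotient field of a commutative domain is a universal field of fractions, since ranks over commutative fields are computed by minors.

\begin{example} \label{ex:commutative}
An integrally closed commutative domain $C$ is a Pr\"ufer domain if and only if $R_1 *_C R_2$ has a universal field for all commutative domains $R_1$ and $R_2$ containing $C$.
\end{example}
\begin{proof}
If $C$ is a Pr\"ufer domain, theorem~\ref{th:main}\ref{th:main:special} applies. Otherwise, some localisation $C_{\mathfrak p}$ is not a valuation ring. So the quotient field $K$ contains an element $u = y/x$, with $x, y \in C \setminus \{0\}$, such that neither $u$ nor $u^{-1}$ lies in $C_{\mathfrak p}$.

If an element of the quotient field of an integrally closed local domain is a root of a polynomial over that domain with a unit coefficient, then the element or its inverse lies in the domain~\cite[th.~67]{Kaplansky}. Hence every polynomial over $C$ that vanishes at $u$ or at $u^{-1}$ has all its coefficients in $\mathfrak p$. The map $C \to C/\mathfrak p$ therefore extends to $R_1 := C[u]$ by $u \mapsto 0$, and to $R_2 := C[u^{-1}]$ by $u^{-1} \mapsto 0$.

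Let $u_1$ and $u_2$ be the images of $u \in R_1$ and $u^{-1} \in R_2$ in $R_1 *_C R_2$. From $x u_1 = y$ and $y u_2 = x$ we get $x (1 - u_1 u_2) = 0$. The first factor has non-zero image in $K$, and the second has non-zero image in the quotient field of $C/\mathfrak p$. Both would be non-zero in a universal field, which is impossible.
\end{proof}

\subsection*{Pseudo-Sylvester domains}

The \emph{inner rank} $\rho(A)$ of a matrix $A$ is the least $l$ for which $A = GH$ with $G$ having $l$ columns. The \emph{stable rank} is $\rho^*(A) := \inf_s (\rho(A \oplus 1_s) - s)$. If $f$ is an $R$-field, then $\rho^* \geq \rk_f$. In that case $\rho^*$ is finite, and it follows from the definition that it is a weak rank function.

A ring is a \emph{pseudo-Sylvester domain} in the sense of \textsc{Cohn} and \textsc{Schofield} if and only if it has an injective field $f$ with $\rk_f = \rho^*$~\cite{CS}, \cite[th.~7.5.18]{CohnFIR}.

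\begin{example} \label{ex:pseudo}
Consider a free graph of rings with Pr\"ufer edge rings. If all vertex rings are pseudo-Sylvester domains, then so is the fundamental ring $R$.
\end{example}
\begin{proof}
Choose injective fields $f_v$ whose ranks are the stable ranks of the $R_v$, and let $f$ be their generic extension. It is injective by theorem~\ref{th:main}\ref{th:main:fractions}. Ring homomorphisms do not increase stable ranks. So the stable rank $\rho^*$ of $R$ is at most $\rk_{f_v}$ on $R_v$, and (Max) gives $\rho^* \leq \rk_f$. Hence $\rho^* = \rk_f$.
\end{proof}

\subsection*{Crossed products}

Let $k$ be a field. A \emph{crossed product} $k * G$ is a $G$-graded ring with identity component $k$ that has a unit $\bar g$ in each degree $g$; we take $\bar 1 = 1$. For a subgroup $H$, the components of degree in $H$ form a crossed product $k * H$. For graphs of groups and their normal forms, we refer to~\cite{Serre}.

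\begin{example} \label{ex:groups}
Let $G$ be the fundamental group of a graph of groups with vertex groups $G_v$ and torsion-free locally cyclic edge groups, and let $k * G$ be a crossed product. If every $k * G_v$ has a universal field of fractions, then so has $k * G$. If every $k * G_v$ is a pseudo-Sylvester domain, then so is $k * G$.
\end{example}
\begin{proof}
For an edge $e$ from $v$ to $v'$, regard its group $G_e$ as a subgroup of $G_v$. Let $g_e \in G$ be the corresponding letter, so that $g_e^{-1} G_e g_e \subseteq G_{v'}$, with $g_e = 1$ on the maximal tree. Put $R_v := k * G_v$ and $C_e := k * G_e$. Let $\alpha_e$ be the inclusion, and put $\beta_e(c) := \bar g_e^{-1} c \, \bar g_e$. The units over right transversals containing $1$ show that this graph of rings is free.

Each $C_e$ is $k$ or a directed union of skew Laurent polynomial rings over $k$, which are left and right principal ideal domains. So its finitely generated one-sided ideals are principal, and it is a Pr\"ufer domain.

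Sending $t_e$ to $\bar g_e$ defines a surjection from the fundamental ring onto $k * G$. Suppose first that there is one edge. By the normal form theorems for groups, the spanning words from the proof of lemma~\ref{lem:embedding} map to homogeneous units whose degrees lie in distinct right cosets of $G_e$ for a segment, and of $G_v$ for a loop. Hence the surjection is an isomorphism. For a general graph, the same follows by adding one edge at a time and passing to the direct limit. Now apply theorem~\ref{th:main} and example~\ref{ex:pseudo}.
\end{proof}

The example can be iterated. Starting from trivial groups, it shows that all crossed products of graphs of free groups with cyclic edge groups are pseudo-Sylvester domains, in every characteristic. This includes the torsion-free surface groups, for which \textsc{Henneke} and \textsc{L\'opez-\'Alvarez} obtained the result using the Farrell--Jones conjecture~\cite{HL}. The vertex groups in the first assertion may have arbitrary cohomological dimension. We do not address whether the resulting fields are Hughes-free.

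Finally, we show that edge groups of rank two cannot be admitted. For the first group below, cf.~\cite{Passman}.

\begin{example} \label{ex:sharp}
Let $H$ be either $\Z^2$ or the free group of rank two. There is an amalgam $G = G_1 *_H G_2$ such that $\Q G_1$ and $\Q G_2$ have universal fields of fractions and $\Q G$ has none.
\end{example}
\begin{proof}
Let $G$ be a non-trivial group with generators $x_1, \dots, x_n$ and $n$ defining relators whose matrix of exponent sums is invertible over $\Q$. Let $J$ be the $n \times n$ matrix of Fox derivatives of the relators. The augmentation $\Q G \to \Q$ maps $J$ to the matrix of exponent sums, so $J$ would be invertible in a universal field. But $J$ annihilates the non-zero column with entries $x_j - 1$. So $J$ is singular under every embedding of $\Q G$ in a field, and $\Q G$ has no universal field of fractions.

For $H = \Z^2$, take the Klein bottle groups $G_1 = \langle a, y \mid a^{-1} y a = y^{-1} \rangle$ and $G_2 = \langle b, x \mid b^{-1} x b = x^{-1} \rangle$. Identify $\langle a^2, y \rangle$ with $\langle x, b^2 \rangle$ by $a^2 = x$ and $y = b^2$. The amalgam is the Hantzsche--Wendt group
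\[
G = \langle a, b \mid a^{-1} b^2 a b^2, \ b^{-1} a^2 b a^2 \rangle,
\]
whose matrix of exponent sums is $\left(\begin{smallmatrix} 0 & 4 \\ 4 & 0 \end{smallmatrix}\right)$.

For $H$ free of rank two, take \textsc{Higman}'s group
\[
G = \langle x_j \ (j \in \Z/4) \mid x_j^{-1} x_{j+1} x_j = x_{j+1}^2 \rangle.
\]
Its matrix of exponent sums is the negative of a permutation matrix. It is the amalgam of $G_1 = \langle x_0, x_1, x_2 \rangle$ and $G_2 = \langle x_2, x_3, x_0 \rangle$ over the free group $\langle x_0, x_2 \rangle$. Each $G_i$ is an amalgam of two copies of $\langle a, b \mid a^{-1} b a = b^2 \rangle$ over an infinite cyclic group~\cite{Higman51}, \cite[ch.~I, sec.~1.4]{Serre}.

In both cases, $G_1$ and $G_2$ are built from infinite cyclic groups by amalgams and HNN extensions over infinite cyclic groups. By example~\ref{ex:groups}, their rational group algebras have universal fields of fractions.
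\end{proof}

\end{document}
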